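# A short proof of Shelah's theorem on complicated families of trees with ω+1 levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that, for all infinite cardinals $\mu<\lambda$, the class of trees with $\omega+1$ levels has the full $(\lambda,\lambda,\mu,\mu)$-super-bigness property. His proof divides the singular cardinals into five cases, each with its own combinatorics. We give one short construction that works for every singular $\lambda$. It uses no pcf theory, squares, diamonds, partition theorems or information about cardinal exponentiation. We also derive directly the existence of $2^\lambda$ pairwise non-elementarily-embeddable models of an unsuperstable theory.

## 1. Introduction

We work in ZFC. Throughout, $\mu<\lambda$ are infinite cardinals. A *tree* is a nonempty subset of ${}^{\le\omega}\lambda$ closed under initial segments, equipped with its levels and its lexicographic order. Its *branches* are its members of length $\omega$. The *sum* of a sequence of trees that are disjoint except for the root is their union, with the summands ordered by their indices.

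We write $\mathcal H=(H(\chi),\in,<^*)$, where $\chi>2^\lambda$ is regular and $<^*$ well-orders $H(\chi)$. *Submodel* always means elementary submodel of $\mathcal H$.

**Definition** ([3, Definition 1.1]). A tree $I$ is *$(\mu,\mu')$-super-unembeddable* into a tree $J$ if, for every such $\mathcal H$ and every $x\in H(\chi)$, there are $\eta$ and $M_n,N_n$ ($n<\omega$) such that:

- (i) $M_n\prec N_n\prec M_{n+1}\prec\mathcal H$;
- (ii) $M_n\cap\mu=M_0\cap\mu$ and $\mu'\subseteq M_0$;
- (iii) $I,J,\mu,\mu',x\in M_0$;
- (iv) $\eta$ is a branch of $I$;
- (v) for each $n$ there is $k$ with $\eta{\restriction}k\in M_n$ and $\eta{\restriction}(k+1)\in N_n\setminus M_n$;
- (vi) for each branch $\nu$ of $J$ and all sufficiently large $n$, we have $\{\nu{\restriction}\ell:\ell<\omega\}\cap N_n\subseteq M_n$.

The main theorem of [3] is the following.

**Theorem A** (Shelah [3, Theorem 2.34]). *Let $\mu'$ be $\aleph_0$ or $\mu$.*

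1. *There are trees $I_\alpha$ ($\alpha<\lambda$) of size $\lambda$ such that each $I_\alpha$ is $(\mu,\mu')$-super-unembeddable into $\sum_{\beta\ne\alpha}I_\beta$.*
2. *There are $2^\lambda$ trees of size $\lambda$, each $(\mu,\mu')$-super-unembeddable into every other.*

These are the full $(\lambda,\lambda,\mu,\mu')$-super-bigness property and the $(2^\lambda,\lambda,\mu,\mu')$-super-bigness property of the class $K^\omega_{\rm tr}$. In the principal application, $|T_1|$ denotes the number of formulas in the vocabulary of $T_1$.

**Theorem B** (Shelah [3, Conclusion 3.1(1)]). *Let $T$ be a complete unsuperstable first-order theory, let $T_1\supseteq T$ be a consistent first-order theory, and let $\lambda>|T_1|$. Then $T_1$ has $2^\lambda$ models of size $\lambda$ such that the $\tau(T)$-reduct of none of them embeds elementarily into that of another.*

### Previous work

Shelah treated regular $\lambda$ and some singular $\lambda$ in [1, Ch. VIII], and further singular cases in [2]. He settled the remaining cases in 1988. That proof appears in [3], and it is the only proof of the full theorems that I know of. For singular $\lambda$ it runs as follows, importing several tools from [4].

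| Case | Main tools in [3] |
|---|---|
| $\mu\le\theta=\theta^{\aleph_0}<\lambda\le2^\theta$ for some $\theta$ | Engelking–Karłowicz theorem, partition theorems on trees |
| $\theta<\lambda\le\theta^{\aleph_0}$ for some $\theta$ | club guessing via partial squares, almost disjoint families |
| strong limit of uncountable cofinality | $\Delta$-systems of models indexed by trees, diagonalization |
| strong limit of the form $\aleph_{\alpha+\omega}$ | two-cardinal diamonds, partition theorems on trees |
| other strong limits | pcf scales, club-guessing partial squares |

### What is new

Section 4 replaces all five cases by a single construction. Each branch is determined by its first entry and two ordinals, one in a large regular cardinal and one in a fixed small regular cardinal. To verify the construction we use a large submodel $P$ and a small submodel $K$ with $P\in K$. The key point is that a branch of another tree whose entries lie in $K\cap P$ must be an *element* of $P$ or of $K$. Either alternative gives (vi).

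Two ideas come from [3, Lemmas 2.1 and 2.18]: composing a long club-guessing sequence with an $\omega$-sequence, and intersecting a chain of submodels with a smaller submodel. The new ingredients are the use of a second family of stationary sets to supply these $\omega$-sequences, and the dichotomy just described. The regular case, the club-guessing lemma and the method of Section 5 are Shelah's. We prove all of them here.

Beyond basic facts about clubs and submodels, Theorem A uses only Solovay's theorem that a stationary subset of a regular uncountable $\theta$ splits into $\theta$ disjoint stationary sets [7, Ch. 8]. Theorem B also uses compactness and Ramsey's theorem. We do not treat the further refinements in [3, §3].

## 2. The statement to be proved

We use some standard facts about submodels. Since $\mathcal H$ has definable Skolem functions, the intersection of two submodels is a submodel. Inclusions between submodels are elementary. A finite sequence belongs to a submodel exactly when its entries do. If an $\omega$-sequence belongs to a submodel, so do its entries.

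Let $\theta\le\lambda$ be regular and uncountable, and let $y\in H(\chi)$. A *$\theta$-chain over $y$* is an increasing continuous sequence $\bar P=\langle P_\beta:\beta<\theta\rangle$ of submodels of size $<\theta$ such that
$$y,\theta\in P_0,\qquad P_\beta\in P_{\beta+1},\qquad P_\beta\cap\theta\in\theta .$$
Such chains exist, and they belong to $H(\chi)$. The set
$$E(\bar P)=\{\beta<\theta:P_\beta\cap\theta=\beta\}$$
is club in $\theta$. Every element of $P_\beta$ of size $<\theta$ is a subset of $P_\beta$.

Write $S^\theta_\omega=\{\delta<\theta:\operatorname{cf}\delta=\omega\}$. For each $\delta<\lambda$ of cofinality $\omega$, fix a strictly increasing cofinal map $c_\delta:\omega\to\delta$.

We prove a slightly stronger form of (vi), which will handle the lexicographic order in Section 5 (compare [3, Definition 1.5(A)(vii)]). For a submodel $M$ with $\lambda\in M$ and for $\gamma<\lambda$, put
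$$\lceil\gamma\rceil_M=\min\bigl(M\cap[\gamma,\lambda]\bigr).$$
Given such submodels $M\subseteq N$, say that $\nu\in{}^{\le\omega}\lambda$ *moves from $M$ to $N$* if, for some $j$ less than the length of $\nu$,
$$\nu{\restriction}j\in M\quad\text{and}\quad\lceil\nu(j)\rceil_N<\lceil\nu(j)\rceil_M .$$

**Lemma 1.** *Let $\nu\in{}^{\le\omega}\lambda$, and assume that $\lambda$ belongs to all submodels mentioned.*

1. *If $\nu$ does not move from $M$ to $N$, then every finite initial segment of $\nu$ that lies in $N$ lies in $M$.*
2. *In a $\theta$-chain, $\nu$ moves from $P_\beta$ to $P_{\beta+1}$ for only countably many $\beta$.*
3. *Suppose that $M_0\subseteq N_0\subseteq M_1\subseteq\cdots$ and that $\nu$ moves from $M_n$ to $N_n$ for infinitely many $n$. Then $\nu$ is infinite, and its range is contained in $\bigcup_nM_n$ but in no single $M_n$.*

*Proof.* If the conclusion of (1) fails, take the least $j$ with $\nu(j)\notin M$. Then $\nu(j)\in N$, so $j$ witnesses a move.

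Along an increasing chain, the ordinal $\lceil\nu(j)\rceil_M$ never increases. So each $j$ witnesses only finitely many moves, which proves (2).

In (3), it follows that arbitrarily large $j$ occur as witnesses. Hence $\nu$ is infinite and $\operatorname{ran}\nu\subseteq\bigcup_nM_n$. If $\operatorname{ran}\nu\subseteq M_m$, there would be no move at any $n\ge m$. ∎

**Proposition 2.** *There are sets $B_\alpha\subseteq\{\eta\in{}^\omega\lambda:\eta(0)=\alpha\}$, for $\alpha<\lambda$, each of size at most $\lambda$, with the following property. For every $\alpha<\lambda$, every $\mathcal H$ and every $x\in H(\chi)$, there are $\eta\in B_\alpha$ and submodels $M_0\subseteq N_0\subseteq M_1\subseteq\cdots$ such that:*

- (a) *$\mu\cup\{\lambda,x\}\subseteq M_0$;*
- (b) *for each $n$ there is $k$ with $\eta{\restriction}k\in M_n$ and $\eta(k)\in N_n\setminus M_n$;*
- (c) *each $\nu\in\bigcup_{\alpha'\ne\alpha}B_{\alpha'}$ moves from $M_n$ to $N_n$ for only finitely many $n$.*

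*Proof of Theorem A from Proposition 2.* For nonempty $A\subseteq\lambda$, let
$$I_A=\{\emptyset\}\cup\{\langle\alpha\rangle^\frown s:\alpha\in A,\ s\in{}^{<\omega}\lambda\}\cup\bigcup_{\alpha\in A}B_\alpha .$$
This tree has size $\lambda$, and it is the sum of the trees $I_{\{\alpha\}}$ for $\alpha\in A$.

Suppose $\alpha\in A\setminus A'$. Given $x$, apply the proposition to $\alpha$ and $(x,I_A,I_{A'},\mu)$. Clauses (i) and (iv) are immediate. Property (a) gives (ii) and (iii), property (b) gives (v), and property (c) with Lemma 1(1) gives (vi). Thus $I_A$ is $(\mu,\mu')$-super-unembeddable into $I_{A'}$.

For part 1, take $A=\{\alpha\}$ and $A'=\lambda\setminus\{\alpha\}$. For part 2, use the $2^\lambda$ sets $A$ that contain exactly one of $2\gamma$ and $2\gamma+1$ for each $\gamma<\lambda$. None of them is contained in another. ∎

## 3. Proposition 2 for regular λ

Choose disjoint stationary sets $S_\alpha\subseteq S^\lambda_\omega$ for $\alpha<\lambda$, and put
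$$B_\alpha=\{\langle\alpha\rangle^\frown c_\delta:\delta\in S_\alpha\}.$$
Given $\alpha$, $\mathcal H$ and $x$, take a $\lambda$-chain $\bar P$ over $(x,\mu,\alpha,\langle c_\delta\rangle_\delta)$. Choose $\delta\in S_\alpha\cap E(\bar P)$ and let $\eta=\langle\alpha\rangle^\frown c_\delta$.

All entries of $\eta$ lie in $P_\delta$. For each $\gamma<\delta$ the ordinal $P_\gamma\cap\lambda$ is below $\delta$, so there is a least $k$ with $\eta(k)\notin P_\gamma$. By continuity, some $\beta\in[\gamma,\delta)$ satisfies
$$\eta{\restriction}k\in P_\beta,\qquad\eta(k)\in P_{\beta+1}\setminus P_\beta .$$
Choose such ordinals $\beta_0<\beta_1<\cdots$ cofinal in $\delta$. Then $M_n=P_{\beta_n}$ and $N_n=P_{\beta_n+1}$ satisfy (a) and (b).

Suppose that $\nu=\langle\alpha'\rangle^\frown c_{\delta'}\in B_{\alpha'}$ violates (c). By Lemma 1(3), $\operatorname{ran}\nu\subseteq P_\delta$, so $\alpha'<\delta$ and $\delta'\le\delta$. Since $S_\alpha\cap S_{\alpha'}=\emptyset$, we have $\delta'<\delta$. Hence $\nu\in P_\delta=\bigcup_nM_n$, so some $M_n$ contains its range. This contradicts Lemma 1(3). ∎

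## 4. Proposition 2 for singular λ

### Club guessing

We need the following weak form of Shelah's club guessing. The proof is his method of collecting counterexamples; see [5, Ch. III] and [6, §2]. Products of ordinals below are ordinal products.

**Lemma 3.** *Let $\kappa<\sigma$ be infinite cardinals with $\sigma$ regular, let $\theta=\sigma^+$, and let $S\subseteq S^\theta_\omega$ be stationary. There are $S'\subseteq S$ and strictly increasing cofinal maps $a_\delta:\kappa\cdot\omega\to\delta$, for $\delta\in S'$, such that every club of $\theta$ contains the range of some $a_\delta$.*

*Proof.* Call a subset of $\delta$ *long in $\delta$* if it contains a cofinal subset of $\delta$ of order type $\kappa\cdot\omega$. Write each $\delta\in S$ as an increasing union $\bigcup_{j<\sigma}A_{\delta,j}$ of sets of size $<\sigma$.

It suffices to find $j<\sigma$ and a club $D$ with this property: for every club $E$ there is $\delta\in S$ such that $A_{\delta,j}\cap D$ is long in $\delta$ and contained in $E$. We then choose $a_\delta$ with range in $A_{\delta,j}\cap D$ whenever this set is long in $\delta$.

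Suppose that every pair $(j,D)$ fails, as witnessed by a club $E_{j,D}$. Define decreasing clubs $D_\varepsilon$ for $\varepsilon\le\sigma$ by
$$D_0=\theta,\qquad D_{\varepsilon+1}=D_\varepsilon\cap\bigcap_{j<\sigma}E_{j,D_\varepsilon},$$
taking intersections at limits. Choose $\delta\in S$ closed under the map sending $\gamma$ to the $\kappa$-th element of $D_\sigma$ above $\gamma$. Since $\operatorname{cf}\delta=\omega$, the set $D_\sigma\cap\delta$ is long in $\delta$. Since $\sigma>\kappa$ is regular, $A_{\delta,j}\cap D_\sigma$ is long in $\delta$ for some $j$.

For every $\varepsilon<\sigma$, the set $A_{\delta,j}\cap D_\varepsilon$ is then long in $\delta$, and so is not contained in $D_{\varepsilon+1}$. These sets form a strictly decreasing sequence of length $\sigma$, contradicting $|A_{\delta,j}|<\sigma$. ∎

### The construction

Let $\kappa=(\mu+\operatorname{cf}\lambda)^+$, so that $\kappa<\lambda$. Choose cardinals $\theta_i<\lambda$ ($i<\operatorname{cf}\lambda$) cofinal in $\lambda$, each the successor of a regular cardinal above $\kappa$. For $\alpha<\lambda$, let $i(\alpha)$ be the least $i$ with $\alpha<\theta_i$. Now choose:

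- disjoint stationary sets $R_i\subseteq S^\kappa_\omega$, for $i<\operatorname{cf}\lambda$;
- for each $i$, disjoint stationary sets $S_\alpha\subseteq S^{\theta_i}_\omega$, indexed by those $\alpha$ with $i(\alpha)=i$;
- for each $\alpha$, a set $S'_\alpha\subseteq S_\alpha$ and maps $a_{\alpha,\delta}:\kappa\cdot\omega\to\delta$ ($\delta\in S'_\alpha$) as in Lemma 3.

For $\delta\in S'_\alpha$ and $\xi\in R_{i(\alpha)}$, define
$$\eta_{\alpha,\delta,\xi}=\langle\alpha,\zeta_0,\beta_0,\zeta_1,\beta_1,\dots\rangle,\qquad\text{where }\ \zeta_n=c_\xi(n),\quad\beta_n=a_{\alpha,\delta}(\kappa\cdot n+\zeta_n).$$
The $\zeta_n$ increase to $\xi$, and the $\beta_n$ increase to $\delta$. Put
$$B_\alpha=\{\eta_{\alpha,\delta,\xi}:\delta\in S'_\alpha,\ \xi\in R_{i(\alpha)}\}.$$

### The submodels

Fix $\alpha$, $\mathcal H$ and $x$. Write $i=i(\alpha)$ and $\theta=\theta_i$. Let $y$ list $x,\lambda,\mu,\kappa,\alpha$ and the two full indexed families of maps $a_{\alpha',\delta'}$ and sequences $\eta_{\alpha',\delta',\xi'}$.

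First take a $\theta$-chain $\bar P$ over $y$. Choose $\delta\in S'_\alpha$ such that $a=a_{\alpha,\delta}$ has range in $E(\bar P)$. Then also $\delta\in E(\bar P)$. Note that $\kappa\subseteq P_0$.

Next take a $\kappa$-chain over $(y,\bar P,\delta)$. Its club meets $R_i$, so one of its members is a submodel $K$ with
$$y,\bar P,\delta\in K,\qquad K\cap\kappa=\xi\in R_i .$$
Let $\eta=\eta_{\alpha,\delta,\xi}$, with entries $\zeta_n,\beta_n$ as above, and put
$$M_n=K\cap P_{\beta_n},\qquad N_n=K\cap P_{\beta_n+1}.$$
These submodels form an increasing chain with union $K\cap P_\delta$. Since $a,\zeta_n\in K$, the objects $\beta_n$, $P_{\beta_n}$ and $P_{\beta_n+1}$ belong to $K$. So does $P_\delta$.

Property (a) holds because $\mu<\xi$ and $\xi\cup\{y\}\subseteq M_0$. For (b), recall that $P_{\beta_n}\cap\theta=\beta_n$. Hence the entry $\eta(2n+2)=\beta_n$ lies in $N_n\setminus M_n$, and all earlier entries lie in $M_n$.

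### Verification of (c)

Suppose that $\nu=\eta_{\alpha',\delta',\xi'}$, with $\alpha'\ne\alpha$, moves from $M_n$ to $N_n$ for infinitely many $n$. By Lemma 1(3), $\operatorname{ran}\nu\subseteq K\cap P_\delta$. Therefore
$$\alpha'\in K\cap P_\delta,\qquad\xi'\le\xi,\qquad K\cap P_\delta\cap\delta'\text{ is cofinal in }\delta'.\tag{1}$$

**Step 1: $\delta'\notin P_\delta$.** Otherwise $\nu\in P_\delta$, since $\alpha'\in P_\delta$ and $\xi'\in\kappa\subseteq P_0$. Then $\nu\in P_{\beta_n}$ for some $n$. So $\operatorname{ran}\nu\subseteq K\cap P_{\beta_n}=M_n$, contrary to Lemma 1(3).

**Step 2: $\xi'\in K$.** Suppose $i(\alpha')=i$. Then $\delta'<\theta$, so (1) and $P_\delta\cap\theta=\delta$ give $\delta'\le\delta$. As $S_\alpha\cap S_{\alpha'}=\emptyset$, we get $\delta'<\delta$, contrary to Step 1. Thus $i(\alpha')\ne i$. The sets $R_{i(\alpha')}$ and $R_i$ are disjoint, so $\xi'\neq\xi$. Hence $\xi'<\xi$, and $\xi'\in K$.

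**Step 3: $\delta'\in K$.** Let $\rho=\lceil\delta'\rceil_{P_\delta}$. Choose $n$ such that $\rho$ belongs to $Q=P_{\beta_n}$. Note that $Q\in K\cap P_\delta$.

The set of limit points of $Q\cap\lambda$ belongs to $P_\delta$ and has size $<\theta$, so it is a subset of $P_\delta$. By Step 1, $Q\cap\delta'$ is therefore bounded in $\delta'$. Using (1), choose $\gamma\in K$ with
$$\sup(Q\cap\delta')<\gamma<\delta'.$$
Then $Q$ misses both $[\gamma,\delta')$ and $[\delta',\rho)$, so $\rho=\lceil\gamma\rceil_Q\in K$. By (1) and the definition of $\rho$, we have $\delta'=\sup(P_\delta\cap\rho)$. Since $P_\delta,\rho\in K$, this gives $\delta'\in K$.

**Step 4: the contradiction.** We now have $\alpha',\delta',\xi'\in K$, so $\nu\in K$. Hence the set
$$Z=\{\zeta<\kappa:\ \text{for some }m<\omega,\ \nu\text{ moves from }P_{a(\kappa\cdot m+\zeta)}\text{ to }P_{a(\kappa\cdot m+\zeta)+1}\}$$
belongs to $K$. It is countable, by Lemma 1(2) and the injectivity of $a$. Therefore $\sup Z\in K\cap\kappa$, that is, $\sup Z<\xi$.

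On the other hand, let $Q$ be $P_{\beta_n}$ or $P_{\beta_n+1}$. For every $j$ we have $\lceil\nu(j)\rceil_Q\in K$, and so $\lceil\nu(j)\rceil_{K\cap Q}=\lceil\nu(j)\rceil_Q$. Thus, whenever $\nu$ moves from $M_n$ to $N_n$, it moves from $P_{\beta_n}$ to $P_{\beta_n+1}$, and so $\zeta_n\in Z$. This happens for infinitely many $n$, giving $\sup Z\ge\xi$, a contradiction.

This completes the proofs of Proposition 2 and Theorem A. ∎

## 5. Proof of Theorem B

Put $\mu=|T_1|$. We may assume that $T_1$ has Skolem functions.

As in [3, Definition 0.3], unsuperstability gives $\tau(T)$-formulas $\varphi_n$ ($n<\omega$) and finite tuples $b_u$ ($u\in{}^{\le\omega}\omega$) in a model of $T$ such that
$$\models\varphi_n(b_\eta,b_s)\iff s=\eta{\restriction}n\qquad\text{whenever }|\eta|=\omega,\ |s|=n.\tag{2}$$
Here $|u|$ is the length of $u$. Since $T$ is complete, compactness lets us take these tuples in a model of $T_1$.

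Write $u\wedge v$ for the longest common initial segment of $u$ and $v$. In the lexicographic order $<_{\rm lx}$, a sequence precedes its proper extensions. Let $d(u,v)$ record $|u|$, $|v|$, $|u\wedge v|$ and whether $u<_{\rm lx}v$; it determines $d(v,u)$. Two finite tuples $\bar u,\bar u'$ of the same length from ${}^{\le\omega}\lambda$ are *similar* if $d(u_p,u_q)=d(u'_p,u'_q)$ for all $p,q$. A similarity type is coded by finitely many ordinals $\le\omega$, so it belongs to every submodel.

The next lemma is the standard existence of tree indiscernibles [1, Ch. VII, §3]; see also [8].

**Lemma 4.** *Some model $\mathfrak C$ of $T_1$ contains tuples $e_u$ ($u\in{}^{\le\omega}\lambda$) that satisfy (2), with $e$ in place of $b$, and such that $e_{\bar u}$ and $e_{\bar u'}$ have the same type whenever $\bar u,\bar u'$ are similar.*

*Proof.* By compactness it suffices to meet finitely many requirements, involving a finite set $F$ of indices. Choose $h<\omega$ above all finite lengths of members of $F$. For a tuple $\bar u$ from $F$, let $\bar u^*$ be the set of nonempty initial segments of length $\le h$ of its members, ordered by $<_{\rm lx}$. Define $F^*$ in the same way.

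For a strictly increasing $g:\bar u^*\to\omega$ and a member $u$ of $\bar u$, define $u^g\in{}^{|u|}\omega$ by
$$u^g(j)=g(u{\restriction}(j+1))\ \text{ if }j<h,\qquad u^g(j)=0\ \text{ otherwise}.$$
If $\bar u,\bar u'$ are similar, then $u_p{\restriction}j\mapsto u'_p{\restriction}j$ is an order isomorphism from $\bar u^*$ onto $(\bar u')^*$. So $\bar u^g$ depends only on the similarity type of $\bar u$ and the set $\operatorname{ran}g$.

A formula $\psi$ and a similarity type therefore define a two-colouring of the subsets of $\omega$ of size $|\bar u^*|$: colour $\operatorname{ran}g$ by the truth value of $\psi(b_{\bar u^g})$. By Ramsey's theorem, some infinite $W\subseteq\omega$ is homogeneous for the finitely many relevant colourings.

Take a strictly increasing $g:F^*\to W$ and put $e_u=b_{u^g}$ for $u\in F$. The indiscernibility requirements hold by homogeneity. Condition (2) holds because, for $s,\eta\in F$ of lengths $n$ and $\omega$, we have $s=\eta{\restriction}n$ exactly when $s^g=\eta^g{\restriction}n$. ∎

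**Lemma 5.** *Let $M\subseteq N$ be submodels with $\lambda\in M$, and let $u,v\in{}^{\le\omega}\lambda$ with $u\in N$. Suppose that $v\notin N\setminus M$ and that $v$ does not move from $M$ to $N$. Then there is $X\subseteq{}^{\le\omega}\lambda$ with $u\in X\in M$ such that $d(u',v)=d(u,v)$ for all $u'\in X\cap M$.*

*Proof.* If $u\in M$, take $X=\{u\}$. If $v\in M$, take $X=\{u':d(u',v)=d(u,v)\}$.

Otherwise $v\notin N$, so $u\ne v$ and $w=u\wedge v$ is finite. As $w\in N$, Lemma 1(1) gives $w\in M$. Hence $w$ is a proper initial segment of both $u$ and $v$. Put $j=|w|$, and let $U\in M$ be the set of extensions of $w$ of length $|u|$.

If $u(j)<v(j)$, take $X=\{u'\in U:u'(j)<\lceil v(j)\rceil_M\}$. This works because every ordinal of $M$ below $\lceil v(j)\rceil_M$ is below $v(j)$.

If $u(j)>v(j)$, there is $\gamma\in M$ with $v(j)<\gamma\le u(j)$. Indeed, use $v(j)+1$ if $v(j)\in M$, and $\lceil v(j)\rceil_M=\lceil v(j)\rceil_N$ if not. Take $X=\{u'\in U:u'(j)\ge\gamma\}$. ∎

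*Proof of Theorem B.* For nonempty $A\subseteq\lambda$, let $\mathfrak A_A\prec\mathfrak C$ be generated by $\{e_u:u\in I_A\}$, with $I_A$ as in Section 2. It is a model of $T_1$. It has size $\lambda$, since by (2) the tuples $e_s$ with $|s|=2$ are distinct. As in the proof of Theorem A, it suffices to show that if $\alpha\in A\setminus A'$, then no map $f:\mathfrak A_A\to\mathfrak A_{A'}$ preserves all the formulas $\varphi_n$ and $\neg\varphi_n$.

Suppose $f$ does. For each $s\in I_A$ write
$$f(e_s)=t_s(e_{\bar u_s}),$$
where $t_s$ is a finite tuple of terms and $\bar u_s$ is a finite tuple from $I_{A'}$. Identify tuples of terms with ordinals below $\mu$. Apply Proposition 2 to $\alpha$ and $x=\langle(t_s,\bar u_s):s\in I_A\rangle$, obtaining $\eta$, $M_n$ and $N_n$. Put $\bar v=\bar u_\eta$.

By (c) and Lemma 1(3), each member of $\bar v$ moves from $M_n$ to $N_n$ for only finitely many $n$. It also lies in $N_n\setminus M_n$ for at most one $n$. Fix $n$ for which neither happens to any member of $\bar v$, and write $M=M_n$ and $N=N_n$.

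By (b), some finite initial segment $s$ of $\eta$ lies in $N\setminus M$. Then $\bar u_s\in N$. For each $p,q$, let $X_{p,q}\in M$ be given by Lemma 5 for the $p$-th member of $\bar u_s$ and the $q$-th member of $\bar v$. Let $Y$ be the set of all $s'\in I_A$ such that:

- $|s'|=|s|$ and $t_{s'}=t_s$;
- $\bar u_{s'}$ is similar to $\bar u_s$;
- for all $p,q$, the $p$-th member of $\bar u_{s'}$ lies in $X_{p,q}$.

This definition uses only $x$, $|s|$, the ordinal $t_s<\mu$, a similarity type and the finitely many $X_{p,q}$. All of these lie in $M$, so $Y\in M$. Since $s\in Y$, elementarity gives some $s'\in Y\cap M$, and necessarily $s'\ne s$.

Now $\bar u_{s'}\in M$, so by the choice of the $X_{p,q}$ the tuples $\bar v^\frown\bar u_s$ and $\bar v^\frown\bar u_{s'}$ are similar. By Lemma 4 and $t_{s'}=t_s$,
$$\models\varphi_{|s|}(f(e_\eta),f(e_s))\iff\ \models\varphi_{|s|}(f(e_\eta),f(e_{s'})).$$
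By (2) and the assumption on $f$, the left side is true and the right side is false. This contradiction proves Theorem B. ∎
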